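\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,times}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{settingP}{Setting (P)}
\newtheorem*{settingK}{Setting (K)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}

\title{Degree growth via a discrete Hirota inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hu's theorem that the $i$-th degrees of the iterates of a dominant rational or meromorphic self-map $f$ exceed $\lambda_i(f)^n$ by at most a polynomial factor, with the sharp exponent, in every codimension and every characteristic.
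We replace each degree by a comparable intersection number of pullbacks taken along two runs of consecutive times.
One application of the Khovanskii--Teissier inequality shows that these numbers satisfy the discrete Hirota relation as an inequality, with no constants, and the theorem follows by comparison with an explicit supersolution.
We also recover Hu's asymptotic formula at a strict dynamical-degree break, and we obtain an effective bound for the degrees in terms of Schur polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The dynamical degrees of a rational or meromorphic self-map determine the degrees of its iterates up to subexponential factors.
For an endomorphism these factors can be read from Jordan blocks, but in general pullback does not commute with iteration and there is no fixed matrix to study.
Hu \cite{Hu26} recently showed that the factors are nevertheless polynomially bounded, which rules out intermediate degree growth.
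The purpose of this paper is to give a simpler proof.

We treat the two settings of \cite{Hu26} together.
In both, $d=\dim X\geq2$.

\begin{settingP}
The space $X$ is a normal projective variety over an algebraically closed field of any characteristic, $\omega$ is a nef and big $\mathbf{R}$-Cartier class, and $f\colon X\dashrightarrow X$ is rational and dominant.
\end{settingP}

\begin{settingK}
The space $X$ is a compact K\"ahler manifold, $\omega$ is a K\"ahler class, and $f\colon X\dashrightarrow X$ is meromorphic and dominant.
\end{settingK}

For $n\geq0$, let $\Gamma_n\subseteq X\times X$ be the closure of the graph of $f^n$.
Numbering coordinates from $0$, put
\[
\deg_i(f^n)\coloneqq\bigl((\pr_0^*\omega)^{d-i}\cdot(\pr_1^*\omega)^i\bigr)_{\Gamma_n},\qquad 0\leq i\leq d.
\]
By the projection formula, normalizing or resolving $\Gamma_n$ does not change this number.
We use the following basic fact, due to Dinh--Sibony \cite{DS04,DS05} in Setting~(K) and to Truong \cite{Tru20} and Dang \cite{Dan20} in Setting~(P); see also \cite{JL23}.
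The \emph{dynamical degrees} $\lambda_i=\lambda_i(f)$ exist as limits, and for some $c>0$,
\begin{equation}\label{eq:lambda}
\lambda_i\coloneqq\lim_{n\to\infty}\deg_i(f^n)^{1/n}\geq1,\qquad
\deg_i(f^n)\geq c\,\lambda_i^n\quad(n\geq1).
\end{equation}
Here $\lambda_0=1$, $\lambda_d$ is the degree of the generically finite map $f$, and
\begin{equation}\label{eq:extreme}
\deg_i(f^n)=\vol(\omega)\lambda_i^n\quad\text{for } i\in\{0,d\},\qquad \vol(\omega)\coloneqq(\omega^d)_X>0.
\end{equation}

For $0<i<d$, the Khovanskii--Teissier inequality gives
\[
\theta_i\coloneqq\sqrt{\lambda_{i-1}\lambda_{i+1}}\big/\lambda_i\leq1,
\]
and $i$ is called a \emph{strict dynamical-degree break} if $\theta_i<1$.
The strict breaks cut $[0,d]$ into closed intervals, the \emph{maximal affine intervals} of $(\log\lambda_i)_i$.
The main theorem is the following.

\begin{theorem}[{Hu \cite[Theorem~1.1]{Hu26}}]\label{thm:growth}
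In Setting \textup{(P)} or \textup{(K)}, there is $C>1$, depending on $f$ and $\omega$, such that
\begin{equation}\label{eq:growth}
\deg_i(f^n)\leq C\,n^{2(i-r)(s-i)}\lambda_i^n
\end{equation}
whenever $[r,s]$ is a maximal affine interval, $r\leq i\leq s$, and $n\geq1$.
In particular, for all $0\leq i\leq d$,
\[
\deg_i(f^n)\leq C\,n^{2i(d-i)}\lambda_i^n
\qquad\text{and}\qquad
\log\deg_i(f^n)=n\log\lambda_i+O(\log n).
\]
\end{theorem}

The case of surjective endomorphisms is due to Hu--Jiang \cite{HJ26}, who also showed that the exponent is attained on powers of elliptic curves.
An arithmetic analogue was obtained by Hu--Song \cite{HS26}, by the method of \cite{Hu26}.

In \cite{Hu26}, Theorem~\ref{thm:growth} is deduced from the next two theorems.
Our proof needs neither of them.
As they are of independent interest, we derive them afterwards from the same lemmas.

\begin{theorem}[{Hu \cite[Theorem~1.5]{Hu26}}]\label{thm:break}
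In Setting \textup{(P)} or \textup{(K)}, let $i$ be a strict dynamical-degree break.
Then
\[
\deg_i(f^n)=C_i\lambda_i^n+O(\eta^n)\qquad\text{whenever }\sqrt{\lambda_{i-1}\lambda_{i+1}}<\eta<\lambda_i,
\]
with
\[
C_i=\vol(\omega)\exp\Biggl(\sum_{m\geq1}m\log\frac{\deg_i(f^m)^2}{\deg_i(f^{m-1})\deg_i(f^{m+1})}\Biggr)>0.
\]
The terms of this series decay exponentially.
\end{theorem}

Asymptotics of this kind were first established by Boucksom--Favre--Jonsson \cite{BFJ08} on surfaces, and then by Dang--Favre \cite{DF21} for $i=1$ on projective varieties in characteristic zero.

\begin{theorem}[Hu \cite{Hu26}]\label{thm:laplacian}
In Setting \textup{(P)} or \textup{(K)}, there is $C'>0$ such that for $0<i<d$ and $n\geq1$,
\[
\left|\log\frac{\deg_i(f^n)^2}{\deg_i(f^{n-1})\deg_i(f^{n+1})}\right|
\leq C'\,\frac{\sqrt{\deg_{i-1}(f^n)\deg_{i+1}(f^n)}}{\deg_i(f^n)}.
\]
\end{theorem}

\begin{remark}[Outline of the proof]
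Write $\omega_m$ for the pullback of $\omega$ by $f^m$ on a suitable model, and let $p=d-i$.
In place of $\deg_i(f^n)=(\omega_0^p\cdot\omega_n^i)$, we study
\[
\tau_i(n)\coloneqq\bigl(\underbrace{\omega_0\,\omega_1\cdots\omega_{p-1}}_{p\text{ factors}}\cdot\underbrace{\omega_{n+p}\,\omega_{n+p+1}\cdots\omega_{n+d-1}}_{i\text{ factors}}\bigr).
\]
The two sequences agree up to a bounded factor, since each time has moved by less than $d$.
The advantage of $\tau$ is that advancing a run of consecutive times by one step exchanges a single factor, whereas advancing $\omega_n^i$ exchanges all of them.
As a result, one instance of the four-point Ptolemy inequality reads exactly
\begin{equation}\label{eq:hirota}
\tau_i(n)\leq\sqrt{\tau_i(n-1)\,\tau_i(n+1)}+\sqrt{\tau_{i-1}(n)\,\tau_{i+1}(n)}.
\end{equation}
The right-hand side of \eqref{eq:growth}, multiplied by $\exp(-1/n)$, satisfies the opposite inequality for large $n$, and a maximum principle finishes the proof.
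\end{remark}

\begin{remark}[Relation to earlier work]
Hu reaches Theorem~\ref{thm:growth} in three stages.
He first proves Theorem~\ref{thm:laplacian} by interpolating between adjacent classes, estimating a mixed logarithmic derivative by means of the pseudo-effective order, and integrating over a square.
He then deduces Theorem~\ref{thm:break}.
Finally, he uses Theorem~\ref{thm:break} as the boundary condition for a maximum principle on each affine interval.
Here the first stage is replaced by a substitution, and the second is not needed, because a single comparison covers all codimensions.
The pseudo-effective cones and their behavior under pullback and pushforward also play no role, so the two settings require no separate arguments.

Several ideas are borrowed.
Combining the Ptolemy inequality with a discrete maximum principle is due to Hu--Jiang \cite{HJ26} and Hu \cite{Hu26}, and Lemma~\ref{lem:maximum} is a variant of Hu's Phragm\'en--Lindel\"of argument.
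The orbit spaces and the shift identity of \S\ref{sec:orbits} are used in \cite{DS08,Hu26}, and recursive inequalities for mixed degrees were introduced by Xie \cite{Xie24}.
The definition of $\tau_i(n)$ is modeled on the exponents in the bialternant formula for a rectangular Schur polynomial.
For these polynomials, a Pl\"ucker relation yields the discrete Hirota relation \cite{Kir84,Kle01}, which says that their squares satisfy \eqref{eq:hirota} with equality.
To our knowledge, the inequality \eqref{eq:hirota} for mixed degrees and the resulting effective bound, Corollary~\ref{cor:schur}, are new.
\end{remark}

We derive the Ptolemy inequality in \S\ref{sec:ptolemy} and prove \eqref{eq:hirota} in \S\ref{sec:orbits}.
The proof of Theorem~\ref{thm:growth} is completed in \S\ref{sec:proof-growth}, and those of Theorems~\ref{thm:break} and~\ref{thm:laplacian} are in \S\ref{sec:proof-break}.
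The effective bound is given in \S\ref{sec:further}.

\section{The Ptolemy inequality for nef classes}\label{sec:ptolemy}

Let $Y$ be an irreducible projective variety over an algebraically closed field, or a compact K\"ahler manifold, of dimension $d$.
For nef classes $\alpha_1,\dots,\alpha_d$ on $Y$, all intersection numbers are nonnegative, and the \emph{Khovanskii--Teissier inequality} states that
\begin{equation}\label{eq:KT}
(\alpha_1\alpha_2\gamma)^2\geq(\alpha_1^2\gamma)(\alpha_2^2\gamma),\qquad \gamma=\alpha_3\cdots\alpha_d.
\end{equation}
Its standard iterated form is $(\alpha_1\cdots\alpha_d)^d\geq(\alpha_1^d)\cdots(\alpha_d^d)$.
See \cite[Theorem~1.6.1, Variant~1.6.2, and Remark~1.6.5]{Laz04} for the projective case and \cite{Gro90,Dem93,DN06} for the K\"ahler case.
In particular, a product of $d$ nef and big classes, that is, nef classes with positive top self-intersection, is positive.

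The next inequality is known; see \cite[Proposition~3.1]{HHMWW} and \cite{HJ26}.
In \cite{HJ26,Hu26} it is obtained from the signature of a $4\times4$ matrix.
We deduce it directly from \eqref{eq:KT}.

\begin{lemma}\label{lem:ptolemy}
Let $\alpha_1,\dots,\alpha_4$ be nef and big classes on $Y$, let $\gamma$ be a product of $d-2$ such classes, and put $b_{jk}\coloneqq(\alpha_j\alpha_k\gamma)>0$.
Then
\[
\sqrt{b_{12}b_{34}}\leq\sqrt{b_{13}b_{24}}+\sqrt{b_{14}b_{23}}.
\]
\end{lemma}

\begin{proof}
For $x,y>0$, the nef classes $u=x\alpha_1+x^{-1}\alpha_2$ and $v=y\alpha_3+y^{-1}\alpha_4$ satisfy $(u^2\gamma)\geq2b_{12}$ and $(v^2\gamma)\geq2b_{34}$.
By \eqref{eq:KT},
\[
2\sqrt{b_{12}b_{34}}\leq(uv\gamma)=\Bigl(xy\,b_{13}+\frac{1}{xy}\,b_{24}\Bigr)+\Bigl(\frac xy\,b_{14}+\frac yx\,b_{23}\Bigr).
\]
Choose $x,y$ so that $xy=\sqrt{b_{24}/b_{13}}$ and $x/y=\sqrt{b_{23}/b_{14}}$.
\end{proof}

\section{Finite-time orbit spaces and the Hirota inequality}\label{sec:orbits}

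\subsection{Mixed degrees}

Let $Z_N\subseteq X^{N+1}$ be the closure of the set of points $(x,f(x),\dots,f^N(x))$, with $x\in X$ general.
It is irreducible of dimension $d$, and $\pr_0\colon Z_N\to X$ is birational, respectively bimeromorphic.
For integers $0\leq m_1,\dots,m_d\leq N$, which we call \emph{times}, define the \emph{mixed degree}
\[
\md{m_1,\dots,m_d}\coloneqq\bigl(\pr_{m_1}^*\omega\cdots\pr_{m_d}^*\omega\bigr)_{Z_N}.
\]
It is symmetric in the times.
In Setting~(K) it can be computed on a compact K\"ahler resolution of $Z_N$, which exists by embedded desingularization in $X^{N+1}$ \cite{BM97}.

Forgetting the last coordinate or the initial one gives two maps $Z_{N+1}\to Z_N$.
When both spaces are identified generically with $X$ through $\pr_0$, these maps become the identity and $f$, so they have degrees $1$ and $\lambda_d$.
By the projection formula, the mixed degree is independent of $N$ and satisfies the \emph{shift identity}
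\begin{equation}\label{eq:shift}
\md{m_1+1,\dots,m_d+1}=\lambda_d\,\md{m_1,\dots,m_d}.
\end{equation}
Likewise $\deg_i(f^n)=\md{0^{[d-i]},n^{[i]}}$, where $m^{[k]}$ stands for $k$ copies of $m$.

The classes $\pr_m^*\omega$ are nef, and they are big because $\md{m^{[d]}}=\lambda_d^m\vol(\omega)>0$.
Hence all mixed degrees are positive.
By Lemma~\ref{lem:ptolemy}, for any times $m_1,\dots,m_4$ and any $(d-2)$-tuple $J$ of times,
\begin{multline}\label{eq:ptolemy}
\sqrt{\md{m_1,m_2,J}\md{m_3,m_4,J}}\\
\leq\sqrt{\md{m_1,m_3,J}\md{m_2,m_4,J}}+\sqrt{\md{m_1,m_4,J}\md{m_2,m_3,J}}.
\end{multline}
No further geometry is needed.

We first check that moving the times by a bounded amount changes a mixed degree by a bounded factor.
This is a weak form of Siu's inequality, which we prove one factor at a time in the manner of \cite{HX24}.

\begin{lemma}\label{lem:move}
Put
\begin{equation}\label{eq:K}
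K\coloneqq4^{d-1}\max\left\{\frac{\deg_1(f)}{\deg_0(f)},\frac{\deg_{d-1}(f)}{\deg_d(f)}\right\}.
\end{equation}
Changing one time by $\pm1$ multiplies a mixed degree by a factor in $[K^{-1},K]$.
In particular, $K\geq1$.
\end{lemma}

\begin{proof}
Let $m$ and $m'=m\pm1$ be times.
For any time $k$, the inequality \eqref{eq:ptolemy} for $(m,m,m',k)$ can be written as
\[
\frac{\md{m',k,J}}{\md{m,k,J}}\leq4\,\frac{\md{m',m,J}}{\md{m,m,J}}.
\]
Use this to replace the entries of a $(d-1)$-tuple $I$ by $m$, one after another.
We get
\[
\frac{\md{m',I}}{\md{m,I}}\leq4^{d-1}\,\frac{\md{m',m^{[d-1]}}}{\md{m^{[d]}}}\leq K,
\]
where the last step is \eqref{eq:shift}.
Exchanging $m$ and $m'$ gives the lower bound.
\end{proof}

\subsection{The Hirota inequality}

For $0\leq i\leq d$ and $n\geq0$, set $p=d-i$ and
\[
\tau_i(n)\coloneqq\md{0,1,\dots,p-1,\ n+p,n+p+1,\dots,n+d-1},
\]
where either run may be empty.
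This tuple is the sum of $(0^{[p]},n^{[i]})$ and $(0,1,\dots,d-1)$, so Lemma~\ref{lem:move} gives
\begin{equation}\label{eq:compare}
K^{-d(d-1)/2}\leq\frac{\tau_i(n)}{\deg_i(f^n)}\leq K^{d(d-1)/2}.
\end{equation}

\begin{proposition}\label{prop:hirota}
The inequality \eqref{eq:hirota} holds for all $0<i<d$ and $n\geq1$.
\end{proposition}

\begin{proof}
Delete the first time of each run, leaving the $(d-2)$-tuple
\[
J=(1,\dots,p-1,\ n+p+1,\dots,n+d-1).
\]
By the definition of $\tau$ for the left column, and by \eqref{eq:shift} for the right column,
\begin{align*}
\md{0,n+p,J}&=\tau_i(n), & \md{n+d,p,J}&=\lambda_d\,\tau_i(n),\\
\md{0,n+d,J}&=\tau_i(n+1), & \md{n+p,p,J}&=\lambda_d\,\tau_i(n-1),\\
\md{0,p,J}&=\tau_{i-1}(n), & \md{n+p,n+d,J}&=\lambda_d\,\tau_{i+1}(n).
\end{align*}
Now apply \eqref{eq:ptolemy} to $(0,n+p,n+d,p)$ and divide by $\sqrt{\lambda_d}$.
\end{proof}

\section{Degree growth and asymptotics}

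\subsection{Proof of Theorem~\ref{thm:growth}}\label{sec:proof-growth}

For an array $a=(a_i(n))$ of positive numbers, write
\[
(\cM a)_i(n)\coloneqq\sqrt{a_i(n-1)\,a_i(n+1)}+\sqrt{a_{i-1}(n)\,a_{i+1}(n)},
\]
so that \eqref{eq:hirota} says $\tau\leq\cM\tau$.
A point $(i,n)$ of the half-strip $\{0,\dots,d\}\times\mathbf{Z}_{\geq N}$ is \emph{interior} if $0<i<d$ and $n>N$, and is a \emph{boundary point} otherwise.

\begin{lemma}\label{lem:maximum}
Let $N\geq0$, and let $a,b$ be positive arrays on this half-strip such that
\begin{enumerate}
\item[\textup{(i)}] $a\leq\cM a$ and $\cM b\leq b$ at interior points;
\item[\textup{(ii)}] $a\leq b$ at boundary points;
\item[\textup{(iii)}] $\limsup_{n\to\infty}\bigl(a_i(n)/b_i(n)\bigr)^{1/n}\leq1$ for every $i$.
\end{enumerate}
Then $a\leq b$ everywhere.
\end{lemma}

\begin{proof}
Fix $t>1$ and put $b'_i(n)=t^nb_i(n)$.
Then $\cM b'\leq b'$ at interior points.
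By (iii), the ratio $a/b'$ tends to $0$ as $n\to\infty$, so it attains a maximum $\rho>0$.
Choose a maximum point $(i,n)$ with $n$ as small as possible.
If it were interior, we would have $a\leq\rho b'$ at its four neighbors, with strict inequality at $(i,n-1)$, and hence
\[
a_i(n)\leq(\cM a)_i(n)<\rho\,(\cM b')_i(n)\leq\rho\,b'_i(n)=a_i(n).
\]
So it is a boundary point, and $\rho\leq1$ by (ii).
Let $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For $i$ in a maximal affine interval $[r,s]$, put $e_i\coloneqq(i-r)(s-i)$.
This is unambiguous, since it vanishes at endpoints.
Define
\[
b_i(n)\coloneqq\lambda_i^n\,n^{2e_i}\exp(-1/n),\qquad 0\leq i\leq d,\quad n\geq1.
\]
For $0<i<d$ and $n\geq2$,
\begin{equation}\label{eq:barrier}
\frac{(\cM b)_i(n)}{b_i(n)}=\Bigl(1-\frac1{n^2}\Bigr)^{e_i}\exp\Bigl(-\frac1{n^3-n}\Bigr)+\theta_i^n\,n^{e_{i-1}+e_{i+1}-2e_i}.
\end{equation}
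If $\theta_i=1$, then $r<i<s$, so $e_i\geq1$ and $e_{i-1}+e_{i+1}-2e_i=-2$.
Thus \eqref{eq:barrier} is at most $(1-n^{-2})+n^{-2}=1$.
If $\theta_i<1$, then $e_i=0$, the first term is $1-n^{-3}+O(n^{-5})$, and the second is exponentially small.
Hence there is $N\geq1$ such that $\cM b\leq b$ for all $0<i<d$ and $n>N$.

By \eqref{eq:compare} and \eqref{eq:extreme}, the ratio $\tau_i(n)/b_i(n)$ is bounded for $i\in\{0,d\}$.
So we can choose $C_0>0$ such that $\tau_i(n)\leq C_0b_i(n)$ whenever $i\in\{0,d\}$ or $1\leq n\leq N$.
By \eqref{eq:compare} and \eqref{eq:lambda}, we have $(\tau_i(n)/b_i(n))^{1/n}\to1$ for every $i$.
In view of Proposition~\ref{prop:hirota}, Lemma~\ref{lem:maximum} applies to $\tau$ and $C_0b$.
Therefore, for all $i$ and all $n\geq1$,
\[
\deg_i(f^n)\leq K^{d(d-1)/2}\,\tau_i(n)\leq K^{d(d-1)/2}C_0\,n^{2e_i}\lambda_i^n.
\]
This is \eqref{eq:growth}.
The remaining assertions follow from $e_i\leq i(d-i)$ and the lower bound in \eqref{eq:lambda}.
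\end{proof}

\subsection{Proofs of Theorems~\ref{thm:break} and~\ref{thm:laplacian}}\label{sec:proof-break}

These statements are sensitive to bounded factors, so we return to the degrees themselves and advance one time at each step.
The resulting telescoping sum is a discrete form of Hu's integral over the unit square.
The same device is used in \cite{HS26} to prove a reverse Khovanskii--Teissier inequality.

\begin{proof}[Proof of Theorem~\ref{thm:laplacian}]
Let $p=d-i$ and
\[
T_{j,k}\coloneqq\md{0^{[p-j]},1^{[j]},n^{[i-k]},(n+1)^{[k]}},\qquad 0\leq j\leq p,\quad 0\leq k\leq i.
\]
For $j<p$ and $k<i$, set $J=(0^{[p-j-1]},1^{[j]},n^{[i-k-1]},(n+1)^{[k]})$ and
\begin{align*}
x&\coloneqq\sqrt{T_{j,k}T_{j+1,k+1}}=\sqrt{\md{0,n,J}\md{1,n+1,J}},\\
y&\coloneqq\sqrt{T_{j,k+1}T_{j+1,k}}=\sqrt{\md{0,n+1,J}\md{1,n,J}}.
\end{align*}
Apply \eqref{eq:ptolemy} to $(0,n,1,n+1)$ and to $(0,n+1,1,n)$, and then use Lemma~\ref{lem:move}:
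\[
|x-y|\leq\sqrt{\md{0,1,J}\md{n,n+1,J}}\leq K^d\sqrt{\deg_{i-1}(f^n)\deg_{i+1}(f^n)}.
\]
The same lemma gives $x,y\geq K^{-d}\deg_i(f^n)$.
Since $|\log(x/y)|\leq|x-y|/\min\{x,y\}$, we obtain
\[
\left|\log\frac{T_{j,k}T_{j+1,k+1}}{T_{j,k+1}T_{j+1,k}}\right|\leq2K^{2d}\,\frac{\sqrt{\deg_{i-1}(f^n)\deg_{i+1}(f^n)}}{\deg_i(f^n)}.
\]
The sum of these $i(d-i)$ logarithms telescopes, and by \eqref{eq:shift} it equals
\[
\log\frac{T_{0,0}T_{p,i}}{T_{0,i}T_{p,0}}=\log\frac{\deg_i(f^n)^2}{\deg_i(f^{n+1})\deg_i(f^{n-1})}.
\]
So we may take $C'=d^2K^{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
As in \cite{Hu26}, we sum the preceding estimate twice.
Put $\ell_n=\log\deg_i(f^n)$, $\kappa_n=2\ell_n-\ell_{n-1}-\ell_{n+1}$, and $q=\eta/\lambda_i\in(\theta_i,1)$.
Theorem~\ref{thm:laplacian} and \eqref{eq:lambda} give $\kappa_n=O(q^n)$.
The sequence $g_n\coloneqq\sum_{m\geq1}\min\{m,n\}\kappa_m$ is therefore bounded, and it satisfies $g_0=0$ and $2g_n-g_{n-1}-g_{n+1}=\kappa_n$.
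Thus $\ell_n-g_n$ is an affine function of $n$, whose slope is $\log\lambda_i$ by \eqref{eq:lambda}.
It follows that
\[
\ell_n-n\log\lambda_i=\ell_0+g_n=\log C_i-\sum_{m>n}(m-n)\kappa_m=\log C_i+O(q^n).
\]
Exponentiating gives the theorem.
\end{proof}

\section{A further consequence}\label{sec:further}

Because \eqref{eq:hirota} contains no constants, we can also compare $\tau$ with an exact solution of $b=\cM b$.
Let $S_{i,n}(x_1,\dots,x_d)$ be the Schur polynomial of the partition with $i$ parts equal to $n$.
Its coefficients are nonnegative integers, it contains the monomial $(x_1\cdots x_i)^n$, and
\[
S_{0,n}=S_{i,0}=1,\qquad S_{d,n}=(x_1\cdots x_d)^n.
\]
Kirillov's identity \cite{Kir84}, for which see also \cite{FK01,Kle01}, states that
\begin{equation}\label{eq:kirillov}
S_{i,n}^2=S_{i,n-1}S_{i,n+1}+S_{i-1,n}S_{i+1,n},\qquad 0<i<d,\quad n\geq1.
\end{equation}

\begin{corollary}\label{cor:schur}
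In Setting \textup{(P)} or \textup{(K)}, let $x_j\coloneqq\sqrt{\lambda_j/\lambda_{j-1}}$ for $1\leq j\leq d$, and let $K$ be given by \eqref{eq:K}.
Then for all $0\leq i\leq d$ and $n\geq0$,
\[
\deg_i(f^n)\leq K^{d(d-1)}\vol(\omega)\,S_{i,n}(x_1,\dots,x_d)^2.
\]
In particular, if $\lambda_1=1$, then $\deg_i(f^n)\leq K^{d(d-1)}\vol(\omega)\,(n+1)^{2i(d-i)}$.
\end{corollary}

\begin{proof}
Put $b_i(n)=\md{0,1,\dots,d-1}\,S_{i,n}(x_1,\dots,x_d)^2$ and take $N=0$.
Then $b=\cM b$ at interior points by \eqref{eq:kirillov}, and $b=\tau$ at boundary points by \eqref{eq:shift}.
Condition (iii) of Lemma~\ref{lem:maximum} holds because $S_{i,n}(x_1,\dots,x_d)^2\geq\lambda_i^n$.
Hence $\tau\leq b$, and applying \eqref{eq:compare} at times $n$ and $0$ gives the first assertion.
If $\lambda_1=1$, then all $x_j$ equal $1$ by log-concavity and \eqref{eq:lambda}.
Weyl's dimension formula then gives
\[
S_{i,n}(1,\dots,1)=\prod_{1\leq j\leq i<k\leq d}\frac{n+k-j}{k-j}\leq(n+1)^{i(d-i)}.\qedhere
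\]
\end{proof}

\begin{thebibliography}{HHMWW}

\bibitem[BM97]{BM97}
E.~Bierstone and P.~D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BFJ08]{BFJ08}
S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. \textbf{141} (2008), 519--538.

\bibitem[Dan20]{Dan20}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1268--1310.

\bibitem[DF21]{DF21}
N.-B. Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. (2) \textbf{194} (2021), 299--359.

\bibitem[Dem93]{Dem93}
J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

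\bibitem[DN06]{DN06}
T.-C. Dinh and V.-A. Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. \textbf{16} (2006), 838--849.

\bibitem[DS04]{DS04}
T.-C. Dinh and N.~Sibony, \emph{Regularization of currents and entropy}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 959--971.

\bibitem[DS05]{DS05}
T.-C. Dinh and N.~Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. (2) \textbf{161} (2005), 1637--1644.

\bibitem[DS08]{DS08}
T.-C. Dinh and N.~Sibony, \emph{Upper bound for the topological entropy of a meromorphic correspondence}, Israel J. Math. \textbf{163} (2008), 29--44.

\bibitem[FK01]{FK01}
M.~Fulmek and M.~Kleber, \emph{Bijective proofs for Schur function identities which imply Dodgson's condensation formula and Pl\"ucker relations}, Electron. J. Combin. \textbf{8} (2001), \#R16.

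\bibitem[Gro90]{Gro90}
M.~Gromov, \emph{Convex sets and K\"ahler manifolds}, Advances in differential geometry and topology, World Scientific, 1990, pp.~1--38.

\bibitem[Hu26]{Hu26}
F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, preprint (2026), arXiv:2610.18094.

\bibitem[HJ26]{HJ26}
F.~Hu and C.~Jiang, \emph{Uniform Tur\'an estimates and sharp bounds for degree and mixed orbit growth}, preprint (2026), arXiv:2609.29877.

\bibitem[HS26]{HS26}
F.~Hu and J.~Song, \emph{Height growth of rational self-maps}, preprint (2026), arXiv:2610.33570.

\bibitem[HX24]{HX24}
J.~Hu and J.~Xiao, \emph{Intersection theoretic inequalities via Lorentzian polynomials}, Math. Ann. \textbf{390} (2024).

\bibitem[HHMWW]{HHMWW}
D.~Huang, J.~Huh, M.~Micha{\l}ek, B.~Wang, and S.~Wang, \emph{Realizations of homology classes and projection areas}, preprint (2025).

\bibitem[JL23]{JL23}
C.~Jiang and Z.~Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. \textbf{305} (2023), arXiv:2112.02847.

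\bibitem[Kir84]{Kir84}
A.~N. Kirillov, \emph{Completeness of states of the generalized Heisenberg magnet}, Zap. Nauchn. Sem. LOMI \textbf{134} (1984), 169--189.

\bibitem[Kle01]{Kle01}
M.~Kleber, \emph{Pl\"ucker relations on Schur functions}, J. Algebraic Combin. \textbf{13} (2001), 199--211.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry.~I}, Ergeb. Math. Grenzgeb. (3), vol.~48, Springer, Berlin, 2004.

\bibitem[Tru20]{Tru20}
T.~T. Truong, \emph{Relative dynamical degrees of correspondences over a field of arbitrary characteristic}, J. Reine Angew. Math. \textbf{758} (2020), 139--182.

\bibitem[Xie24]{Xie24}
J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, preprint (2024), arXiv:2402.12678.

\end{thebibliography}

\end{document}
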